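\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sch}{\mathcal S}
\title[A short proof of the single commutator theorem]{A short proof of the single commutator theorem for Schatten ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Suppose that $r>2$ and $r^{-1}=p^{-1}+q^{-1}$ with $0<p,q<\infty$.
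Liu and Yang showed that each operator in $\Sch_r(\HH)$ equals $[A,B]$
for some $A\in\Sch_p(\HH)$ and $B\in\Sch_q(\HH)$, with control of both the
operator norms and the Schatten norms of the factors.
We give a short proof, in which their constants $6$ and $16$ both become
$4+\varepsilon$. Up to a similarity close to the identity, $A$ is the direct
sum of one of Anderson's factors and a fixed diagonal operator, and $B$ is
given by an explicit series.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Background}
Throughout, $\HH$ is a separable complex Hilbert space of infinite dimension,
and $[A,B]=AB-BA$. The Schatten ideal of exponent $r$ is written
$\Sch_r(\HH)$, its norm $\|\cdot\|_r$, and the operator norm $\|\cdot\|$.

By the 1965 theorem of Brown and Pearcy \cite{BrownPearcy}, a bounded operator
on $\HH$ is a commutator unless it is a compact perturbation of a nonzero
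scalar. In 1971, Pearcy and Topping \cite{PT} began the study of commutators
whose factors are confined to an ideal. One of their problems was whether a
compact operator is always a commutator of two compact operators. Another was
the analogue for Schatten ideals.

In 1977, Anderson \cite{Anderson} found compact factors for a rank-one
projection, and more generally for any compact operator that vanishes on an
infinite-dimensional reducing subspace. In 1994, L.~G.~Brown \cite{Brown}
showed that such factors cannot be too small: when $p^{-1}+q^{-1}\ge1/2$, a
finite-rank commutator of an operator in $\Sch_p$ with an operator in $\Sch_q$
has trace zero. This left the following range of exponents open.

\vskip 2mm
{\bf Question (Pearcy--Topping).} If $r>2$, is each member of $\Sch_r(\HH)$
the commutator of two members of $\Sch_{2r}(\HH)$?
\vskip 2mm

Finite sums of commutators were described for all ideals by Dykema, Figiel,
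Weiss and Wodzicki \cite{DFWW}. Further classes of single commutators were
found by Belti\c{t}\u{a}, Patnaik and Weiss \cite{BPW}, by Dykema and
Krishnaswamy-Usha \cite{DKU}, and by Loreaux, Patnaik, Petrovi\'c and Weiss
\cite{LPPW}. In 2026, Liu \cite{Liu} solved the problem for compact operators,
using the dimension-free matrix commutator bound of Shen, Wang and Zhi
\cite{SWZ}. Liu and Yang \cite{LY} then answered the question above
affirmatively. Theirs is the only earlier proof that we know, and the purpose
of this paper is to simplify it.

\subsection{Main result}
We prove \cite[Theorem~1.1]{LY} in the following form, where
$\zeta$ is the Riemann zeta function.

\begin{theorem}\label{thm:main}
Suppose that $r>2$, $0<p,q<\infty$ and $r^{-1}=p^{-1}+q^{-1}$.
Given $T\in\Sch_r(\HH)$ and $\varepsilon>0$, one can find $A\in\Sch_p(\HH)$ and
$B\in\Sch_q(\HH)$ with $T=[A,B]$ and
\[
 \|A\|\|B\|\le(4+\varepsilon)\|T\|,\qquad
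 \|A\|_p\|B\|_q\le(4+\varepsilon)\,\zeta(r-1)^{1/r}\|T\|_r .
\]
\end{theorem}

The two constants in \cite{LY} are $6$ and $16$. Brown's theorem rules out
$r\le2$, and by \cite[Proposition~5.2]{LY} the factor $\zeta(r-1)^{1/r}$ is
optimal up to an absolute constant. Our argument also yields Liu's theorem on
compact operators without the use of \cite{SWZ}; see Remark~\ref{rem:compact}.

\subsection{The method}
We keep the outer framework of \cite{Liu,LY}. After a similarity close to the
identity, $T$ is written as
\[
 \begin{pmatrix}D&E\\F&G\end{pmatrix}
 \begin{matrix}\HH_0\\ \HH_1\end{matrix},
\]
where Anderson's construction gives $D=[C,Z]$ and the other three blocks are
very small. As in \cite[Proposition~3.2]{LY}, the null vectors $f\in\HH_0$ that
this construction requires are obtained by placing $Tf$ and $T^*f$ in $\HH_1$.

The difference lies in the corner $G$. In \cite{LY} it has trace zero, and its
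two factors are limits of matrices that are enlarged and corrected one dimension
at a time. That process accounts for most of the work there. We arrange instead
that $\HH_1$ has an orthonormal basis $(e_n)$ with
\begin{equation}\label{eq:basis}
 \langle Te_n,e_n\rangle=0,\qquad \|Te_n\|,\ \|T^*e_n\|\le\varepsilon_n ,
\end{equation}
for any prescribed numbers $\varepsilon_n>0$. The reason is that, after one
similarity, the numerical range of $T$ on every subspace of finite codimension
contains a disc about zero (Lemma~\ref{lem:balanced}). The trace contributed by
$\spn\{Tf,T^*f\}$ can then be cancelled immediately by one more vector
(Lemma~\ref{lem:basis}). A zero diagonal was already used in \cite{Liu}, but
without a prescribed rate of decay.

Once \eqref{eq:basis} holds, we take
\[
 A=C\oplus\diag(\delta2^{-n}),\qquad B=(Z\oplus0)+X,
\]
where a single series $X$ of rank-one operators accounts for $E$, $F$ and $G$
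together (Lemma~\ref{lem:coupling}). Its convergence requires a resolvent bound
for $C$ that is known before $C$ is chosen. This comes from the observation that
Anderson's factor is a block shift with decaying weights, and is therefore
quasinilpotent with a universal bound on its powers.

Thus the regular pairs, the fixed point argument, the perturbation of
diagonalizations and the determinant estimate of \cite{LY} are not needed.
Apart from basic facts about Schatten norms, the proof quotes only the two
classical statements about matrices in Proposition~\ref{prop:matrices}.

\section{Preliminaries}\label{sec:prelim}

All subspaces are closed, and codimension always refers to $\HH$.

\subsection{Schatten ideals}
Fix $p,q,r$ as in Theorem~\ref{thm:main}, and put
\[
 \alpha=r/p,\qquad\beta=r/q .
\]
Then $p,q>2$ and $\alpha+\beta=1$. We use H\"older's inequality
$\|UV\|_r,\|VU\|_r\le\|U\|_p\|V\|_q$, together with
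$\|UXV\|_s\le\|U\|\|X\|_s\|V\|$ and $\|X\|\le\|X\|_s\le\|X\|_1$ for $s\ge1$;
see \cite[Chapter~2]{Simon}.

\subsection{Compressions and numerical ranges}
For a subspace $\mathcal L$, let $P_{\mathcal L}$ be the orthogonal projection
onto $\mathcal L$ and $T_{\mathcal L}=P_{\mathcal L}T|_{\mathcal L}$ the
compression of $T$. The numerical range of $T$ is
$W(T)=\{\langle Tv,v\rangle:\|v\|=1\}$.

If $T$ is compact and $\eta>0$, then there is a subspace $\mathcal L$ of finite
codimension with $\|T|_{\mathcal L}\|,\|T^*|_{\mathcal L}\|\le\eta$. Indeed, take
$\mathcal L=\ker R\cap\ker R^*$, where $R$ has finite rank and $\|T-R\|\le\eta$.

The first statement below is the elliptical range theorem (see \cite{Li}), and
the second is \cite[Corollary~1]{Fillmore}.

\begin{proposition}\label{prop:matrices}
{\rm(1)} For $a,b,c\in\mathbb C$,
\[
 W\begin{pmatrix}a&c\\0&b\end{pmatrix}
 =\Bigl\{w\in\mathbb C:|w-a|+|w-b|\le\sqrt{|a-b|^2+|c|^2}\Bigr\}.
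\]
{\rm(2)} A complex matrix of trace zero has zero diagonal in some orthonormal
basis.
\end{proposition}

\subsection{Anderson's construction}
The operators in the next proof are those of Anderson \cite{Anderson}, with the
weights used in \cite[Theorem~2.13]{LY}. We write them in terms of shifts, so
that the commutator can be computed in full, and we add the estimate
\eqref{eq:powers}.

\begin{theorem}\label{thm:anderson}
Let $D\in\Sch_r(\HH)$ be such that $\ker D\cap\ker D^*$ is infinite-dimensional,
and put $\mu=\zeta(r-1)^{1/r}\|D\|_r$. Then $D=[C,Z]$, where
\begin{equation}\label{eq:norms}
 \|C\|\le2\|D\|^\alpha,\quad\|Z\|\le2\|D\|^\beta,\quad
 \|C\|_p\le2\mu^\alpha,\quad\|Z\|_q\le2\mu^\beta,
\end{equation}
and
\begin{equation}\label{eq:powers}
 \|C^m\|\le4^m(m!)^{-\alpha}\|D\|^{\alpha m}\qquad(m\ge1).
\end{equation}
\end{theorem}

\begin{proof}
\emph{The rank-one projection.}
Let $(\xi_{ij})_{i,j\ge0}$ be the standard basis of $\ell^2(\mathbb N_0^2)$, and
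let $Q$ be the projection onto $\mathbb C\xi_{00}$. On finitely supported
vectors define $h\xi_{ij}=(i+j+1)^{-1}\xi_{ij}$ and
\[
 \begin{aligned}
 s_-\xi_{ij}&=i^\beta\xi_{i-1,j},&\qquad s_+\xi_{ij}&=(i+1)^\alpha\xi_{i+1,j},\\
 t_-\xi_{ij}&=j^\alpha\xi_{i,j-1},&\qquad t_+\xi_{ij}&=(j+1)^\beta\xi_{i,j+1},
 \end{aligned}
\]
where vectors with a negative index are zero. Put
\[
 c=h(s_--t_+),\qquad z=h(s_++t_-).
\]
The shifts $s_\pm$ and $t_\pm$ act on different indices, and $h$ depends only on
$i+j$. Hence $s_-ht_-=t_-hs_-$ and $s_+ht_+=t_+hs_+$, and so
\[
 [c,z]=h\bigl((s_-hs_++t_-ht_+)-(s_+hs_-+t_+ht_-)\bigr).
\]
The first inner bracket multiplies $\xi_{ij}$ by $\frac{(i+1)+(j+1)}{i+j+2}=1$.
The second annihilates $\xi_{00}$ and multiplies every other $\xi_{ij}$ by
$\frac{i+j}{i+j}=1$. Therefore $[c,z]=hQ=Q$.

\emph{Operator weights.}
By hypothesis we may identify $\HH$ with $\ell^2(\mathbb N_0^2)\otimes\mathcal M$,
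for some Hilbert space $\mathcal M$, so that $D=Q\otimes D_0$. Define $D_k$ for
$k\in\mathbb Z$ recursively, with $D_k=J_k|D_k|$ denoting the polar
decomposition:
\[
 \begin{aligned}
 U_{k+1}&=J_k|D_k|^\alpha,&\quad V_k&=|D_k|^\beta,&\quad
   D_{k+1}&=V_kU_{k+1}&\quad&(k\ge0),\\
 V_{k-1}&=J_k|D_k|^\beta,&\quad U_k&=|D_k|^\alpha,&\quad
   D_{k-1}&=U_kV_{k-1}&\quad&(k\le0).
 \end{aligned}
\]
Then $U_{k+1}V_k=D_k=V_{k-1}U_k$ for all $k$. Induction and H\"older's
inequality give $\|D_k\|\le\|D\|$ and $\|D_k\|_r\le\|D\|_r$, whence
\[
 \|U_k\|\le\|D\|^\alpha,\quad\|V_k\|\le\|D\|^\beta,\quad
 \|U_k\|_p^p\le\|D\|_r^r,\quad\|V_k\|_q^q\le\|D\|_r^r .
\]
For $u\in\mathcal M$, set
\[
 C(\xi_{ij}\otimes u)=c\xi_{ij}\otimes U_{i-j}u,\qquad
 Z(\xi_{ij}\otimes u)=z\xi_{ij}\otimes V_{i-j}u .
\]
Since $c$ lowers $i-j$ by one and $z$ raises it by one,
\begin{equation}\label{eq:CZ}
 [C,Z](\xi_{ij}\otimes u)=[c,z]\xi_{ij}\otimes D_{i-j}u=D(\xi_{ij}\otimes u).
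\end{equation}

\emph{Estimates.}
Write $C=C'-C''$ according to $c=hs_--ht_+$. Each of the operator matrices
$C',C''$ has at most one nonzero entry in every row and every column. In row
$(i,j)$, with $n=i+j+1$, this entry is $U_{i-j+1}$ multiplied by $(i+1)^\beta/n$
or by $j^\beta/n$, respectively. Both scalars are at most $n^{-\alpha}$, and
exactly $n$ rows satisfy $i+j+1=n$. Hence
\[
 \|C'\|,\ \|C''\|\le\|D\|^\alpha,\qquad
 \|C'\|_p^p,\ \|C''\|_p^p\le\sum_{n\ge1}n\cdot n^{-r}\|D\|_r^r=\mu^r .
\]
The same argument applies to $Z$, where the scalars are $i^\alpha/n$ and
$(j+1)^\alpha/n$, both at most $n^{-\beta}$. This proves \eqref{eq:norms}, and
\eqref{eq:CZ} now gives $[C,Z]=D$.

Finally, let $\mathcal G_k=\bigoplus_{i-j=k}\xi_{ij}\otimes\mathcal M$.
As $i+j\ge|i-j|$, the operator $C$ maps $\mathcal G_{k+1}$ into $\mathcal G_k$
with norm at most $2\|D\|^\alpha(|k|+1)^{-\alpha}$. The spaces $\mathcal G_k$
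are orthogonal, so $\|C^m\|$ is at most the largest product of $m$ consecutive
such bounds. When $k$ runs through $m$ distinct integers, the $l$th smallest
value of $|k|+1$ is at least $l/2$. Thus
$\|C^m\|\le2^m\|D\|^{\alpha m}(2^m/m!)^\alpha$, which implies \eqref{eq:powers}.
\end{proof}

\section{Balanced operators and zero-diagonal compressions}\label{sec:geometry}

In this section we produce the basis \eqref{eq:basis}. In inductive
constructions of diagonals it is common to assume that the desired entries lie
in the interior of the essential numerical range; see, for example, \cite{MT}.
For a compact operator that interior is empty, and we use the following
substitute.

\begin{definition}\label{def:balanced}
An operator $T$ on $\HH$ is \emph{balanced} if for each $m\ge0$ there is
$\rho_m>0$ such that
\[
 \{w\in\mathbb C:|w|\le\rho_m\}\subset W(T_{\mathcal L})
\]
for every subspace $\mathcal L$ of codimension at most $m$.
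\end{definition}

The similarity in the next lemma is a direct sum of $2\times2$ matrices close to
the identity. Similarities of this kind occur in \cite[Section~4]{Liu}, in a
quantitative version of a theorem of Fan and Fong \cite{FF}.

\begin{lemma}\label{lem:balanced}
Let $T$ be compact and of infinite rank, and let $\delta>0$. Then $S^{-1}TS$ is
balanced for some invertible $S$ with $\|S\|,\|S^{-1}\|\le1+\delta$.
\end{lemma}

\begin{proof}
If $\mathcal L$ has finite codimension, then $T-P_{\mathcal L}TP_{\mathcal L}$
has finite rank. Hence $T_{\mathcal L}\ne0$, and by polarization
$W(T_{\mathcal L})\ne\{0\}$. We can therefore choose unit vectors $x_n$
successively so that
\[
 x_n\perp x_j,\ Tx_j,\ T^*x_j\quad(j<n),\qquad
 d_n:=\langle Tx_n,x_n\rangle\ne0 .
\]
By compactness, $d_n\to0$. After passing to a subsequence, each ratio
$|d_{2n}/d_{2n-1}|$ is so small that
\begin{equation}\label{eq:ellipse}
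 |d_{2n-1}|+|d_{2n}|<\sqrt{1+\delta^2}\,|d_{2n-1}-d_{2n}| .
\end{equation}

Let $S$ act as $\left(\begin{smallmatrix}1&\delta\\0&1\end{smallmatrix}\right)$
on each plane $\mathcal E_n=\spn\{x_{2n-1},x_{2n}\}$, and as the identity on the
orthogonal complement of all these planes. Then $\|S^{\pm1}\|\le1+\delta$.
Put $\widetilde T=S^{-1}TS$. Each $\mathcal E_n$ reduces $S$, so
$P_{\mathcal E_k}\widetilde TP_{\mathcal E_n}
=S^{-1}P_{\mathcal E_k}TP_{\mathcal E_n}S$. This is zero for $k\ne n$, and for
$k=n$ it gives
\[
 \widetilde T_{\mathcal E_n}=
 \begin{pmatrix}d_{2n-1}&\delta(d_{2n-1}-d_{2n})\\0&d_{2n}\end{pmatrix}.
\]
By \eqref{eq:ellipse} and Proposition~\ref{prop:matrices}(1), zero is an
interior point of $W(\widetilde T_{\mathcal E_n})$.

Choose $\rho_m>0$ so that the disc $|w|\le\rho_m$ lies in
$W(\widetilde T_{\mathcal E_n})$ for $1\le n\le m+1$. Given $w$ in this disc, pick
unit vectors $v_n\in\mathcal E_n$ with $\langle\widetilde Tv_n,v_n\rangle=w$
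for these $n$. The compression of $\widetilde T$ to $\spn\{v_1,\dots,v_{m+1}\}$
is $wI$, and every subspace of codimension at most $m$ contains a unit vector of
this span.
\end{proof}

\begin{lemma}\label{lem:basis}
Let $T$ be compact and balanced, and let $\varepsilon_n>0$ for $n\ge1$. There is
an orthonormal sequence $(e_n)$ satisfying \eqref{eq:basis} such that, for the
compression $D$ of $T$ to $\HH_0=\{e_n:n\ge1\}^\perp$, the space
$\ker D\cap\ker D^*$ is infinite-dimensional.
\end{lemma}

\begin{proof}
We build an orthonormal family consisting of two lists $(e_n)$ and $(f_k)$, both
initially empty. Suppose that $e_1,\dots,e_l$ and $f_1,\dots,f_{k-1}$ have been
chosen. By compactness there is a subspace $\mathcal L$ of some finite codimension
$m$, orthogonal to all these vectors, with
\[
 \|T|_{\mathcal L}\|,\ \|T^*|_{\mathcal L}\|
 \le\min\{\varepsilon_{l+1},\varepsilon_{l+2},\varepsilon_{l+3}\}.
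\]
By compactness again, there is a subspace $\mathcal L'\subset\mathcal L$ of finite
codimension with $\|T|_{\mathcal L'}\|\le\rho_{m+3}/2$.

The subspace $\{f\in\mathcal L':Tf,T^*f\in\mathcal L'\}$ has finite codimension.
Since $T$ is balanced, it contains a unit vector $f_k$ with
$\langle Tf_k,f_k\rangle=0$. Put
\[
 \mathcal N=\spn\{Tf_k,T^*f_k\},\qquad\tau=\tr T_{\mathcal N},
\]
with $\tau=0$ if $\mathcal N=\{0\}$. Then $f_k\perp\mathcal N$. Also
$|\tau|\le\rho_{m+3}$, because $\mathcal N\subset\mathcal L'$ and
$\dim\mathcal N\le2$.

The subspace $\mathcal L\ominus(\mathcal N\oplus\mathbb Cf_k)$ has codimension at
most $m+3$, so it contains a unit vector $v$ with $\langle Tv,v\rangle=-\tau$.
The compression of $T$ to $\mathcal N\oplus\mathbb Cv$ has trace zero. By
Proposition~\ref{prop:matrices}(2), it has zero diagonal in some orthonormal
basis. Append this basis to the list $(e_n)$. It consists of one, two or three
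vectors, all lying in $\mathcal L$ and orthogonal to $f_k$. Hence the family
remains orthonormal, and \eqref{eq:basis} holds for the new vectors.

When the induction is complete, every $f_k$ belongs to $\HH_0$, while $Tf_k$ and
$T^*f_k$ belong to $\HH_0^\perp$. Therefore $Df_k=D^*f_k=0$ for all $k$.
\end{proof}

\section{Diagonal factors and block coupling}\label{sec:coupling}

A matrix $(t_{mn})$ with zero diagonal is the commutator of $\diag(\lambda_n)$
and the matrix with off-diagonal entries $t_{mn}/(\lambda_m-\lambda_n)$, whenever
the $\lambda_n$ are distinct. The next lemma combines this classical formula with
the resolvent solution of the off-diagonal equations used in
\cite[Lemma~4.6]{LY}.

\begin{lemma}\label{lem:coupling}
Let $(e_n)$ be an orthonormal sequence, let $P$ be the projection onto
$\HH_0=\{e_n:n\ge1\}^\perp$, and let $A=C\oplus\diag(\lambda_n)$ be a bounded
operator, where $C$ acts on $\HH_0$ and $Ae_n=\lambda_ne_n$. Suppose that each
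$C-\lambda_nI$ is invertible and that $K_n>0$ satisfies
\begin{equation}\label{eq:K}
 \|(C-\lambda_nI)^{-1}\|\le K_n,\qquad
 |\lambda_m-\lambda_n|\ge K_n^{-1}\quad(m\ne n).
\end{equation}
Let $T$ be a bounded operator with $\langle Te_n,e_n\rangle=0$ for all $n$ and
\[
 \sigma:=\sum_{n\ge1}K_n\bigl(\|Te_n\|+\|T^*e_n\|\bigr)<\infty .
\]
Then $T-PTP=[A,X]$ for some $X\in\Sch_1(\HH)$ with $\|X\|_1\le\sigma$.
\end{lemma}

\begin{proof}
Let $Q_n$ be the projection onto $\mathbb Ce_n$, so that
$AQ_n=Q_nA=\lambda_nQ_n$. By \eqref{eq:K}, the restriction of $A-\lambda_nI$ to
$e_n^\perp$ is invertible. Let $R_n$ be its inverse, extended by $R_ne_n=0$. Then
\[
 \|R_n\|\le K_n,\qquad(A-\lambda_nI)R_n=R_n(A-\lambda_nI)=I-Q_n .
\]
Define
\[
 X=\sum_{n\ge1}\bigl(R_nTQ_n-Q_nTPR_n\bigr).
\]
Since $\|TQ_n\|_1=\|Te_n\|$ and $\|Q_nT\|_1=\|T^*e_n\|$, the series converges in
trace norm and $\|X\|_1\le\sigma$. Using $Q_nTQ_n=0$, $PQ_n=0$ and the strong
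convergence of $\sum_nQ_n$ to $I-P$, we find
\begin{align*}
 [A,X]&=\sum_{n\ge1}\bigl((A-\lambda_nI)R_nTQ_n+Q_nTPR_n(A-\lambda_nI)\bigr)\\
 &=\sum_{n\ge1}(TQ_n+Q_nTP)=T(I-P)+(I-P)TP=T-PTP .\qedhere
\end{align*}
\end{proof}

\section{Main results}\label{sec:main}

We first treat balanced operators, and then pass to the general case by
Lemma~\ref{lem:balanced}.

\begin{proposition}\label{prop:balanced}
Let $T\in\Sch_r(\HH)$ be balanced, and let $0<\delta\le1$. Then $T=[A,B]$ with
\[
 \|A\|\|B\|\le(2+\delta)^2\|T\|,\qquad
 \|A\|_p\|B\|_q\le(2+\delta)^2\zeta(r-1)^{1/r}\|T\|_r .
\]
\end{proposition}

\begin{proof}
A balanced operator is nonzero, and its positive multiples are balanced. We may
thus assume $\|T\|=1$, so that $M:=\zeta(r-1)^{1/r}\|T\|_r\ge1$. Set
\[
 \lambda_n=\delta2^{-n},\qquad
 K_n=\sum_{m\ge0}\frac{4^m}{(m!)^\alpha\,\lambda_n^{m+1}}<\infty,\qquad
 \varepsilon_n=\frac{\lambda_n}{2K_n}.
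\]
These numbers depend only on $\alpha$ and $\delta$.

Let $(e_n)$, $\HH_0$ and $D$ be given by Lemma~\ref{lem:basis}. Then $\|D\|\le1$
and $\|D\|_r\le\|T\|_r$. Write $D=[C,Z]$ on $\HH_0$ as in
Theorem~\ref{thm:anderson}, and put $A=C\oplus\diag(\lambda_n)$.

By \eqref{eq:powers}, the series $-\sum_{m\ge0}\lambda_n^{-m-1}C^m$ converges
absolutely. Its sum is an inverse of $C-\lambda_nI$ of norm at most $K_n$.
Moreover, $K_n\ge4\lambda_n^{-2}\ge2\lambda_n^{-1}$, so
$|\lambda_m-\lambda_n|\ge\lambda_n/2\ge K_n^{-1}$ for $m\ne n$. Thus \eqref{eq:K}
holds, and Lemma~\ref{lem:coupling} provides $X$ with
\[
 [A,X]=T-(D\oplus0),\qquad
 \|X\|_1\le\sum_{n\ge1}2K_n\varepsilon_n=\sum_{n\ge1}\lambda_n=\delta .
\]
Put $B=(Z\oplus0)+X$. Since $[A,Z\oplus0]=D\oplus0$, we have $[A,B]=T$. Finally,
\eqref{eq:norms} gives $\|A\|\le2$, $\|B\|\le2+\delta$ and
\[
 \|A\|_p\le2M^\alpha+\delta\le(2+\delta)M^\alpha,\qquad
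 \|B\|_q\le2M^\beta+\delta\le(2+\delta)M^\beta .
\]
Multiplying these bounds proves the proposition.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
If $T$ has finite rank, then Theorem~\ref{thm:anderson} applies to $T$ itself and
gives both estimates with constant $4$.

Otherwise, choose $0<\delta\le1$ with $(1+\delta)^6(2+\delta)^2\le4+\varepsilon$,
and take $S$ from Lemma~\ref{lem:balanced}. Write
$S^{-1}TS=[\widetilde A,\widetilde B]$ as in Proposition~\ref{prop:balanced}, and
put
\[
 A=S\widetilde AS^{-1},\qquad B=S\widetilde BS^{-1}.
\]
Then $[A,B]=T$. Conjugation by $S$ or $S^{-1}$ increases the operator norm and
each Schatten norm by a factor of at most $(1+\delta)^2$. Applying this to
$\widetilde A$, $\widetilde B$ and $T$, we obtain both estimates with the constant
$(1+\delta)^6(2+\delta)^2$.
\end{proof}

\begin{remark}\label{rem:compact}
Suppose that $T$ is only assumed to be compact. Take $\alpha=\beta=1/2$ and omit
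the estimates in $\Sch_p$, $\Sch_q$ and $\Sch_r$. In Theorem~\ref{thm:anderson}
the operators $U_k$ and $V_k$ are then compact, and the entries of $C$ and $Z$
in row $(i,j)$ tend to zero in norm as $i+j\to\infty$. Hence $C$ and $Z$ are
compact, and the rest of the proof is unchanged. It follows that $T=[A,B]$ with
$A,B$ compact and $\|A\|\|B\|\le(4+\varepsilon)\|T\|$. This recovers the main
theorem of \cite{Liu} with an explicit constant.
\end{remark}

\end{document}
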